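\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Ree}{\mathrm{Ree}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tC}{\tilde{\mathcal{C}}}
\newcommand{\tS}{\tilde{\mathcal{S}}_q}
\newcommand{\tR}{\tilde{\mathcal{R}}_q}
\newcommand{\cond}{\mathfrak{c}}

\title{Classification of all subcovers of large genus of the Skabelund maximal curves}
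\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Skabelund curves $\tS$ and $\tR$ are maximal cyclic covers of the Suzuki and Ree curves. Their Galois subcovers were classified by Beelen, Landi and Montanucci. In this paper the Galois hypothesis is removed in large genus. For all sufficiently large $q$, every separable morphism from a Skabelund curve onto a curve of genus at least $q^2+2q$ is Galois, and it is determined by its target up to an automorphism of the source. This also gives the isomorphism classes and the automorphism groups of these subcovers. For subcovers on which the cyclic covering group acts faithfully, the Galois property is proved under a degree bound that is optimal up to a constant factor. Finally, we construct non-Galois subcovers of unbounded genus in both families.
\end{abstract}

\noindent
AMS: 11G20, 14H25, 14H37

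\section{Introduction}

A (projective, absolutely irreducible, nonsingular) curve of genus $g$ over $\F_{\ell^2}$ is maximal if it has $\ell^2+1+2g\ell$ rational points, the most that the Hasse--Weil bound allows. We refer to \cite[Chapter 10]{HKT} for background. By a result of Serre \cite{Lach}, maximality passes from a curve to its subcovers, so that one would like to know all subcovers of a given maximal curve. The Galois subcovers correspond to subgroups of the automorphism group and can be listed by group theory. This gives no information on the remaining ones.

Following the construction of the Giulietti--Korchm\'aros (GK) curve \cite{GK} as a cyclic cover of the Hermitian curve, Skabelund \cite{Sk} found maximal cyclic covers of the Suzuki curve $\mathcal S_q$ and the Ree curve $\mathcal R_q$. To describe both at once, let $p\in\{2,3\}$ and $s\ge 1$, and put
$$q_0=p^s,\qquad q=pq_0^2,\qquad m=q-pq_0+1,\qquad N=q^p+1.$$
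For $p=2$ and $p=3$ respectively, the Skabelund curves are
$$
\tS:\begin{cases} y^q+y=x^{q_0}(x^q+x)\\ t^m=x^q+x,\end{cases}
\qquad
\tR:\begin{cases} y^q-y=x^{q_0}(x^q-x)\\ z^q-z=x^{2q_0}(x^q-x)\\ t^m=x^q-x.\end{cases}
$$
Omitting the last equation gives $\mathcal S_q$ and $\mathcal R_q$. In both cases the Skabelund curve is maximal over $\F_{q^{2p}}$ and has genus $1+(q-2)N/2$.

Giulietti, Montanucci, Quoos and Zini \cite{GMQZ} proved that the automorphism groups are $\Sz(q)\times C_m$ and $\Ree(q)\times C_m$, and computed the genera of many quotients. Beelen, Landi and Montanucci \cite{BLM} completed this to a classification of all Galois subcovers, with their genera. Their result does not say whether other subcovers exist, or when two subgroups give isomorphic curves. The automorphism groups of the quotients by subgroups of $C_m$ were determined in \cite{ATV,Taf}.

The closest result on arbitrary subcovers concerns the Hermitian curve over $\F_{\ell^2}$. Ma and Wang \cite[Theorem B]{MW} recently showed, using the tangent lines of its plane model, that a separable morphism of degree at most $\ell/3$ from this curve onto a curve of genus at least two is Galois and unique up to automorphisms. They also describe the separable morphisms from the GK curve onto some of its quotients \cite[Proposition 21.2]{MW}. We know of no such result for the Skabelund curves.

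In this paper the classification of \cite{BLM} is extended to arbitrary subcovers of large genus. We prove for all sufficiently large $q$ that \emph{every separable morphism of degree at most $N/(2q+8)$ from $\tS$ or $\tR$ to a curve is Galois} (Corollary \ref{cor:degree}). It follows that \emph{every subcover of genus at least $q^2+2q$ is the quotient by a subgroup $H$, that $H$ is unique up to conjugation, and that all automorphisms of the subcover come from the normalizer of $H$} (Theorem \ref{thm:main}). Thus the genera computed in \cite{GMQZ,BLM} include those of all subcovers in this range. For comparison, $\tS$ and $\tR$ have genus about $q^3/2$ and $q^4/2$.

For subcovers on which $C_m$ acts faithfully, we prove the Galois property up to degree $cN$, where $c>0$ is an absolute constant (Theorem \ref{thm:stable}). This is optimal apart from the value of $c$. On the other hand, the Galois hypothesis cannot be removed altogether: $\tS$ has a non-Galois subcover of genus $q_0/2$, and $\tR$ has one of genus $(m-1)/6$ (Propositions \ref{prop:exSz} and \ref{prop:exRee}). We do not determine the exact threshold between these examples and Theorem \ref{thm:main}.

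The paper has two further sections. In section two, we study curves on $\mathcal S_q\times\mathcal S_q$ and $\mathcal R_q\times\mathcal R_q$. The main step is that compatibility with the extension $t^m=x^q-x$ forces a differential equation, which in turn suppresses ramification. In section three, this is applied to subcovers.

\section{Correspondences on $\mathcal S_q$ and $\mathcal R_q$}

In this section we give two criteria for a correspondence on the Suzuki or Ree curve to be the graph of an automorphism. From now on $\cC$ denotes $\mathcal S_q$ if $p=2$ and $\mathcal R_q$ if $p=3$, and $\tC$ is its Skabelund cover. We work over an algebraic closure $\K$ of $\F_q$. Constants implied by $O(\cdot)$ are absolute, $o(\cdot)$ refers to $q\to\infty$, and ``$q$ large'' means that $q$ exceeds a suitable absolute constant. All these constants are effective.

We use the following known facts; see \cite{Han}, \cite[Chapter 12]{HKT}, \cite{Sk} and \cite{GMQZ}. The set $\Omega:=\cC(\F_q)$, which we also regard as a divisor, has $N$ elements and equals $\cC(\F_{q^2})$. It is an orbit of $\Aut(\cC)$. The function $x$ has degree $q^{p-1}$, has a single pole $P_\infty\in\Omega$, and is unramified elsewhere. With $h:=x^q-x$ and $\kappa:=2g(\cC)-2$ one has
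\begin{equation}\label{eq:div}
(h)=\Omega-NP_\infty,\qquad (dx)=\kappa P_\infty,\qquad \kappa=\frac{(pq_0-2)N}{m}=(1+o(1))\frac N{q_0}.
\end{equation}
The integer $m$ is odd, divides $N$, is coprime to $q-1$, and is congruent to $1$ modulo $q_0$. Further $\Aut(\tC)=\Aut(\cC)\times C_m$, where $C_m=\langle\tau\rangle$ is the Galois group of $\tC\to\cC$. In particular $\sigma(t)/t\in\K(\cC)$ for every $\sigma\in\Aut(\cC)$, so $\sigma(h)/h$ is an $m$-th power in $\K(\cC)$.

Let $F$ be the $q$-Frobenius of $\cC$ and of its Jacobian $J$, and let $V=qF^{-1}$. On $J$, the endomorphism $F$ is annihilated by $X^2+2q_0X+q$ if $p=2$, and by $(X^2+3q_0X+q)(X^2+q)$ if $p=3$. Evaluating at the roots shows that in both cases
\begin{equation}\label{eq:frob}
\frac{F+V}{q_0}+(p-2)\frac{F^2+V^2}{q}=-2.
\end{equation}

\begin{definition}
A correspondence on a curve $\mathcal X$ is a nonzero reduced effective divisor on $\mathcal X\times\mathcal X$, each of whose components maps separably onto both factors. Its degrees are the degrees of the two projections.
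\end{definition}

For a correspondence $\Gamma$ on $\cC$ we fix the following notation. Its normalization is $\cZ$, and $\cond$ is the conductor divisor on $\cZ$. The projection $\pi_i:\cZ\to\cC$ has degree $e_i$ and different $R_i$. The pullbacks of $x,h,\Omega$ under $\pi_i$ are $x_i,h_i,\Omega_i$. We let $\Sigma_i$ be the set of points in the support of $\Omega_i$ that lie outside the support of $\cond+R_1+R_2$. These may be identified with nonsingular points of $\Gamma$. Finally,
$$e:=\max\{e_1,e_2\},\qquad \Delta:=\Gamma^2+e\kappa .$$

An effective divisor on $\cC\times\cC$ induces an endomorphism $T$ of $J$. For two such divisors, Weil's formula \cite{Weil} reads
\begin{equation}\label{eq:weil}
\Gamma\cdot\Gamma'=e_1e_2'+e_2e_1'-\tr(T^\dagger T').
\end{equation}
Here $\dagger$ is the Rosati involution, for which $F^\dagger=V$, and $\tr$ is the trace on a Tate module. The symmetric form $\tr(T^\dagger T')$ is positive definite.

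\begin{lemma}\label{lem:adj}
Let $\Gamma$ be a correspondence on $\cC$ with $e_1\ge e_2$. Then
$$0\le\deg(\cond+R_1)=\Gamma^2+e_2\kappa\le\deg(\cond+R_2)=\Delta\le e(2e_2+\kappa).$$
Moreover $(e_1-e_2)\kappa\le\Delta$, and $|\Sigma_i|\ge e_iN-3\Delta$ for $i=1,2$.
\end{lemma}
\begin{proof}
By adjunction, a canonical divisor of $\cZ$ has degree $\Gamma^2+(e_1+e_2)\kappa-\deg\cond$. By the Riemann--Hurwitz formula it has degree $e_i\kappa+\deg R_i$. This gives the two equalities, and with them the bound on $e_1-e_2$. The upper bound on $\Delta$ holds because $\Gamma^2\le2e_1e_2$ by \eqref{eq:weil}. A point $P$ has multiplicity at most $1+v_P(R_i)$ in $\Omega_i$. Hence the points outside $\Sigma_i$ contribute at most $\deg(\cond+R_1+R_2)+\deg R_i\le3\Delta$ to $\deg\Omega_i=e_iN$.
\end{proof}

We next intersect $\Gamma$ with the divisors $\Gamma_j:=(F^j\times\id)^*\Gamma$. For the diagonal this is Weil's method of counting points; see also \cite{HP}. Put
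$$\beta:=2+\frac{q+1}{q_0}+(p-2)\frac{q^2+1}{q},$$
and note that $\beta\le(1+o(1))q$ and $q_0\beta=O(\sqrt N)$.

\begin{lemma}\label{lem:frob}
Let $\Gamma$ be a correspondence on $\cC$ with $e_1\ge e_2$.
\begin{enumerate}
\item One has $\Delta\le\beta e^2$ and $|\Gamma\cap\Gamma_1|\le eN+q_0\beta e^2$.
\item If $q$ is large and $e_2\le N/(2q)$, then $\Gamma^2<0$ and $e_2\ge e/6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j\ge1$. Suppose that $F^j\times\id$ maps a component of $\Gamma$ onto a component of $\Gamma$. This map commutes with the second projection, so it is separable. Composing it with the first projection shows that $F^j\circ\pi_1$ is separable, which is absurd. Hence $\Gamma$ and $\Gamma_j$ have no common component. For $P\in\Omega$, both contain the scheme $\Gamma\cap(\{P\}\times\cC)$, which has length $e_1=e$. Since $\Gamma_j$ has degrees $e_1,q^je_2$ and induces $TF^j$, we get
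\begin{equation}\label{eq:Ij}
eN\le I_j:=\Gamma\cdot\Gamma_j=e_1e_2(q^j+1)-\tr(T^\dagger TF^j).
\end{equation}
We have $\tr(T^\dagger TF^j)=\tr(T^\dagger TV^j)$ and $\tr(T^\dagger T)=2e_1e_2-\Gamma^2$. Therefore \eqref{eq:frob} gives
$$\frac{I_1}{q_0}+(p-2)\frac{I_2}{q}+\Gamma^2=\beta e_1e_2.$$
For the diagonal, $I_1=I_2=N$ and $\Gamma^2=-\kappa$. Subtracting $e$ times the identity for the diagonal, we obtain
$$\frac{I_1-eN}{q_0}+(p-2)\frac{I_2-eN}{q}+\Delta=\beta e(e_2-1).$$
All three terms on the left are nonnegative, which proves the first part.

By the Cauchy--Schwarz inequality, $|\tr(T^\dagger TF)|\le\sqrt q\,(2e_1e_2-\Gamma^2)$. Under the hypotheses of the second part, \eqref{eq:Ij} then implies
$$-\sqrt q\,\Gamma^2\ge e\left(N-e_2(\sqrt q+1)^2\right)\ge eN/3.$$
Since $-\Gamma^2\le e_2\kappa$ and $\kappa\le2N/\sqrt q$, the second part follows.
\end{proof}

Both criteria will be deduced from the following case of the explicit formula method of Serre and Oesterl\'e \cite{Ser}.

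\begin{lemma}\label{lem:explicit}
Let $q$ be large, $\eta=1/300$, and $e$ a positive integer. If a curve of genus $g$ over $\F_q$ has at least $(1-\eta)eN$ rational points and $2g-2\le(1+\eta)e\kappa$, then $e=1$.
\end{lemma}
\begin{proof}
Write the number of points over $\F_{q^j}$ as $M_j=q^j+1-q^{j/2}\sum_{i=1}^g(\alpha_i^j+\alpha_i^{-j})$, with $|\alpha_i|=1$. Let $(b_0,\dots,b_{2p-1})$ be $(1,2,2,1)$ if $p=2$ and $(1,3,4,4,3,1)$ if $p=3$, and put $a_j=\sum_ib_ib_{i+j}\ge0$. Then $a_{2p-1}=1$, and $(a_0,a_1)$ is $(10,8)$, respectively $(52,46)$. We have
$$0\le\sum_{i=1}^g\Big|\sum_jb_j\alpha_i^j\Big|^2=a_0g+\sum_{j=1}^{2p-1}a_jq^{-j/2}(q^j+1-M_j).$$
Using $M_j\ge0$ for $j\ge2$, we find $a_0g\ge(a_1(1-\eta)e-1-o(1))N/\sqrt q$. If $e\ge2$, then $g\sqrt q/(eN)$ is at least $0.747-o(1)$ for $p=2$ and at least $0.872-o(1)$ for $p=3$. By hypothesis it is at most $(1+\eta)\sqrt p/2+o(1)$. This is a contradiction, since $(1+\eta)\sqrt p/2$ is less than $0.710$, respectively $0.869$.
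\end{proof}

\subsection{Correspondences of small degree}

The first criterion involves only the degree.

\begin{proposition}\label{prop:small}
There is an absolute constant $c_1>0$ such that, for $q$ large, every irreducible correspondence $\Gamma$ on $\cC$ with $e\le c_1\sqrt N$ is the graph of an automorphism.
\end{proposition}
\begin{proof}
We may assume that $e_1\ge e_2$ and $c_1\le1/2$. Then $\Gamma^2<0$ by Lemma \ref{lem:frob}. Since $F^{2p}=-q^p$ commutes with $T$, the conjugate of $\Gamma$ under the $q^{2p}$-Frobenius also induces $T$. By \eqref{eq:weil}, it has negative intersection number with $\Gamma$, so it equals $\Gamma$. Thus $\Gamma$ has $r\le6$ conjugates over $\F_q$. Let $\Gamma^*$ be their union, and mark the objects attached to it with an asterisk.

The set $\Sigma_1^*$ lies on $\Gamma^*\cap\Gamma_1^*$. So does $\Sigma_2^*$, because $\Gamma^*$ is stable under $F\times F$. Lemmas \ref{lem:adj} and \ref{lem:frob} give $\Delta^*\le36\beta e^2$ and
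$$|\Sigma_1^*\cap\Sigma_2^*|\ge r(e_1+e_2)N-6\Delta^*-(reN+36q_0\beta e^2).$$
Also $r(e_1-e_2)N\le\Delta^*N/\kappa=O(q_0\beta e^2)$. Hence
$$|\Sigma_1^*\cap\Sigma_2^*|\ge reN-O(e^2\sqrt N)\ge(1-O(c_1))reN.$$
The points counted here are $\F_q$-rational and nonsingular on $\Gamma^*$. A rational point of $\Gamma^*$ lies on all conjugates of $\Gamma$, so $r=1$ if $c_1$ is small. Then $\cZ$ is a curve over $\F_q$ with at least $(1-O(c_1))eN$ rational points, and
$$2g(\cZ)-2\le e\kappa+\beta e^2=(1+O(c_1))e\kappa.$$
For $c_1$ small enough, Lemma \ref{lem:explicit} gives $e=1$.
\end{proof}

\subsection{Correspondences compatible with the cyclic cover}

The correspondences that come from $\tC$ often have an additional property, which allows much larger degrees.

\begin{definition}
Let $n>1$ be a divisor of $m$. An irreducible correspondence on $\cC$ is $n$-compatible if $h_1h_2^{-\nu}$ is an $n$-th power in $\K(\cZ)$ for some integer $\nu$ coprime to $n$.
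\end{definition}

This property is preserved by interchanging the factors. It is also preserved by $\Aut(\cC)\times\Aut(\cC)$, since $\sigma(h)/h$ is an $m$-th power. In this subsection we write
$$\varepsilon:=\frac eN+\frac1{q_0},$$
so that $\Delta=O(\varepsilon eN)$ by Lemma \ref{lem:adj}. We say that $\varepsilon$ is small if it is below a suitable positive absolute constant. This includes the condition that $q$ is large.

\begin{lemma}\label{lem:ode}
Let $m=kn$, and let $\Gamma$ be $n$-compatible with $k\Delta\le\frac34eN$. If $\varepsilon$ is small, then the following hold.
\begin{enumerate}
\item The curve $\cZ$ is defined over $\F_q$ and has at least $eN-3\Delta$ rational points, and $\min\{e_1,e_2\}\ge e/2$.
\item $R_1\le2R_2$ and $R_2\le2R_1$.
\item There is a unique $\lambda\in\K(\cZ)$ with $\lambda^m=h_1/h_2$ and $\lambda^{q-1}=\dfrac{h_1\,dx_2}{h_2\,dx_1}$. It satisfies
\begin{equation}\label{eq:ode}
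\lambda^q-\lambda=h_1\frac{d\lambda}{dx_1}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Equation \eqref{eq:ode} follows from the two equations defining $\lambda$. Indeed, $m\equiv1\pmod p$ and $dh_i=-dx_i$, so
$$\frac{d\lambda}\lambda=\frac{dx_2}{h_2}-\frac{dx_1}{h_1}=(\lambda^{q-1}-1)\frac{dx_1}{h_1}.$$
The other assertions are symmetric in the two factors, so we may assume that $e=e_1$.

By \eqref{eq:div} we have $\Omega_1\equiv\nu\Omega_2\pmod n$. Hence $\Sigma_1\subseteq\Sigma_2$. As $|\Sigma_1|\ge eN-3\Delta\ge eN/2$, it follows that $\nu\equiv1\pmod n$ and $e_2\ge e/2$. The points of $\Sigma_1$ lie in $\Omega\times\Omega$, and therefore also on the conjugate $\Gamma'$ of $\Gamma$ under the $q$-Frobenius. Since $\Gamma'^2=\Gamma^2$, formula \eqref{eq:weil} and the Cauchy--Schwarz inequality give
$$\Gamma\cdot\Gamma'\le4e_1e_2-\Gamma^2\le4e^2+e\kappa=O(\varepsilon eN).$$
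This is less than $|\Sigma_1|$, so $\Gamma'=\Gamma$. The first part follows.

Choose $u$ with $u^n=h_1/h_2$. Its divisor is defined over $\F_q$ and $\gcd(n,q-1)=1$, so we can choose $u\in\F_q(\cZ)$. Put
$$\rho:=\frac{h_1\,dx_2}{h_2\,dx_1},\qquad \theta:=u^{q-1}\rho^{-k}.$$
We have $(dx_i/h_i)=R_i-\Omega_i+(\kappa+N)\pi_i^*P_\infty$ and $(q-1)/m=1+\kappa/N$. The terms $\pi_i^*P_\infty$ therefore cancel in the divisor of $\theta$, and
\begin{equation}\label{eq:theta}
(\theta)=k\left(R_1-R_2+\frac\kappa N(\Omega_1-\Omega_2)\right).
\end{equation}
If $v_P(\Omega_2)>v_P(\Omega_1)$, then $v_P(\Omega_2)\ge n\ge2$ by the congruence above, so $v_P(\Omega_2)\le2v_P(R_2)$. Thus $\Omega_2-\Omega_1\le2R_2$, and likewise $\Omega_1-\Omega_2\le2R_1$. Hence the pole divisor of $\theta$ has degree at most
$$k(1+2\kappa/N)\Delta\le(3/4+O(\varepsilon))eN.$$
Now consider a point of $\Sigma_1$ at which $x_1$ and $x_2$ are finite. There $h_1$ and $h_2$ have simple zeros, so $u$ takes a value in $\F_q^*$. Both forms $dx_i/h_i$ have a simple pole with residue $-1$, so $\rho$ takes the value $1$. Hence $\theta-1$ has at least $eN-3\Delta-2e=(1-O(\varepsilon))eN$ zeros. For small $\varepsilon$ this forces $\theta=1$.

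Now \eqref{eq:theta} gives $R_1-R_2\le(2\kappa/N)R_2\le R_2$, and similarly $R_2-R_1\le R_1$. This is the second part. Raising $\theta=1$ to the $n$-th power gives $\rho^m=(h_1/h_2)^{q-1}$. Since $\gcd(m,q-1)=1$, the function $\lambda$ exists and is unique.
\end{proof}

Equation \eqref{eq:ode} is the equation of Frobenius nonclassical plane curves \cite{HV}, and it also governs minimal value set polynomials \cite{Bor}. As in that theory, it is useful to write $d\lambda/dx_1$ as a $Q$-th power, with $Q$ a large power of $p$. The next lemma shows that ramification can then occur only at correspondingly bad singularities of $\Gamma$.

\begin{lemma}\label{lem:local}
In the situation of Lemma \ref{lem:ode}, suppose that $d\lambda/dx_1=A^Q$, where $A\in\K(\cZ)$ and $Q$ divides $q_0$. Let $P\in\cZ$ be a point at which $x_1$, $x_2$ and $\lambda$ are finite. Then
$$v_P(\cond+R_1)\ge Q\,v_P(R_1).$$
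\end{lemma}
\begin{proof}
Let $w$ be a local parameter at $P$. Extend $v=v_P$ to a Galois closure of $\K((w))$ over $\K((x_1-x_1(P)))$. Let $\iota$ run over the embeddings of $\K((w))$ in this closure that fix the base field and differ from the inclusion. Put $i_\iota=v(\iota w-w)\ge1$, so that $v(R_1)=\sum_\iota i_\iota$.

The functions $x_1,x_2$ give local coordinates on $\cC\times\cC$ at the image of $P$. If $\Phi$ is a local equation of $\Gamma$, Dedekind's formula for the conductor gives $v(\cond+R_1)=v(\partial\Phi/\partial x_2)$. Since $\Phi$ is divisible by the Weierstrass polynomial of the branch corresponding to $P$, we obtain
$$v(\cond+R_1)\ge\sum_\iota v(\iota x_2-x_2).$$

Fix $\iota$, and write $i=i_\iota$ and $\delta\phi=\iota\phi-\phi$. Expanding in powers of $w$ shows that
\begin{equation}\label{eq:delta}
v(\delta\phi)\ge v(\phi)+i-1\ \text{ for all }\phi,\qquad v(\delta\phi)\ge i\ \text{ if }v(\phi)\ge0.
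\end{equation}
In particular $v(\delta(\phi^q-\phi))=v(\delta\phi)$ whenever $v(\phi)\ge0$. Taking $\phi=x_2$, we see that it suffices to prove $v(\delta h_2)\ge Qi$. Taking $\phi=\lambda$ and using $\lambda^q-\lambda=h_1A^Q$, we get
\begin{equation}\label{eq:dlambda}
v(\delta\lambda)=v(h_1)+Q\,v(\delta A).
\end{equation}

Case 1, $v(\lambda)=0$. From $h_2=h_1\lambda^{-m}$ and \eqref{eq:dlambda} we obtain
$$v(\delta h_2)\ge2v(h_1)+Q\,v(\delta A).$$
If $v(A)\ge0$, this is at least $Qi$ by \eqref{eq:delta}. If $v(A)<0$, we use that $v(h_1)\ge-Qv(A)$, which holds because $h_1A^Q$ is finite at $P$. It gives
$$v(\delta h_2)\ge-2Qv(A)+Q(v(A)+i-1)\ge Qi.$$

Case 2, $v(\lambda)>0$. Here $A\ne0$. Since $Q$ divides $m-1$, we can write
$$h_2=(\lambda^{q-1}-1)E^Q,\qquad E=\big(A\lambda^{(m-1)/Q}\big)^{-1}.$$
As $h_2$ is finite at $P$, we have $v(E)\ge0$, and so $v(\delta(E^Q))\ge Qi$. Further $v(\lambda)=v(h_1)+Qv(A)$, so \eqref{eq:delta} and \eqref{eq:dlambda} give $v(\delta\lambda)\ge v(\lambda)+Q(i-1)$. Hence
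$$v(\delta(\lambda^{q-1}))\ge(q-1)v(\lambda)+Q(i-1)\ge Qi.$$
Again $v(\delta h_2)\ge Qi$.
\end{proof}

Thus a large $Q$ makes the genus of $\cZ$ small. Conversely, a small genus forces $Q$ to be large. Combining the two statements gives the second criterion.

\begin{theorem}\label{thm:compatible}
There is an absolute constant $c_2>0$ with the following property for $q$ large. Let $m=kn$, and let $\Gamma$ be an $n$-compatible correspondence with $e\le c_2N$ and $k\Delta\le\frac34eN$. Then $\Gamma$ is the graph of an automorphism.
\end{theorem}
\begin{proof}
We choose $c_2$ so that $\varepsilon$ is small. Let $\mathcal F$ be the set of all correspondences obtained from $\Gamma$ by applying $\Aut(\cC)\times\Aut(\cC)$ and interchanging the factors. Lemma \ref{lem:ode} applies to every member of $\mathcal F$. All members have the same $e$, $\Delta$, $\cZ$ and $\cond$, and the same unordered pair $\{R_1,R_2\}$. Let $Q$ be the largest divisor of $q_0$ such that $d\lambda/dx_1$ is a $Q$-th power for every member. Write $g=g(\cZ)$.

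Let $P\in\cZ$. Since $\Aut(\cC)$ is transitive on $\Omega$, there is a member for which $x_1$ and $x_2$ are finite at $P$. Interchanging the factors replaces $\lambda$ by $\lambda^{-1}$, so we may also arrange that $\lambda$ is finite at $P$. By Lemma \ref{lem:local}, we have $Qv_P(R_j)\le v_P(\cond+R_j)$ for at least one $j\in\{1,2\}$. The second part of Lemma \ref{lem:ode} now gives $QR_1\le2(\cond+R_1+R_2)$. Therefore
\begin{equation}\label{eq:genus}
2g-2\le e\kappa+4\Delta/Q.
\end{equation}

We claim that $q_0/Q=O(1)$. Suppose that $Q<q_0$. Then for some member $d\lambda/dx_1=A^Q$, where $A$ is not a $p$-th power, so that $dA\ne0$. For this member put $B=\lambda^{q/Q}-Ax_1^{q/Q}$. Using \eqref{eq:ode}, we find
$$B^Q=\lambda-A^Qx_1,\qquad \frac{dB}{dA}=-x_1^{q/Q}.$$
For separating functions $\phi,\psi$ on $\cZ$, counting the poles of $d\phi$ and the zeros of $d\psi$ gives
$$\deg(d\phi/d\psi)\le2g-2+2\deg\phi+2\deg\psi.$$
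The degrees $\deg x_1\le eN/q$ and $\deg\lambda\le2eN/m$ are $O(e\kappa)$. Hence $A^Q$, $B^Q$ and finally $dB/dA$ have degree $O(g+e\kappa)$. On the other hand $x_1^{q/Q}$ has degree at least $e(N-1)/(2Q)$, by the first part of Lemma \ref{lem:ode}. Together with \eqref{eq:genus} this gives $eN/Q=O(e\kappa+\Delta/Q)$, that is,
$$1=O(Q/q_0+\varepsilon).$$
For small $\varepsilon$ the claim follows.

Now $\Delta/Q=O(\varepsilon eN/q_0)=O(\varepsilon e\kappa)$, so \eqref{eq:genus} becomes $2g-2\le(1+O(\varepsilon))e\kappa$. The curve $\cZ$ has at least $(1-O(\varepsilon))eN$ rational points. Lemma \ref{lem:explicit} gives $e=1$.
\end{proof}

\section{Subcovers of $\tS$ and $\tR$}

We now return to the Skabelund curve $\tC$. If $f,f'$ are separable morphisms from a curve $\mathcal X$ onto the same curve, then the pairs $(P,P')$ with $f(P)=f'(P')$ form a correspondence on $\mathcal X$, whose degrees are $\deg f'$ and $\deg f$. For $f'=f$, all its components are graphs of automorphisms exactly when $f$ is Galois.

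\subsection{Subcovers of large genus}

We first show that the image in $\cC\times\cC$ of a small correspondence on $\tC$ satisfies one of the two criteria of section two.

\begin{theorem}\label{thm:corr}
Let $q$ be large. Every irreducible correspondence on $\tC$ with both degrees at most $N/(2q+8)$ is the graph of an automorphism of $\tC$.
\end{theorem}
\begin{proof}
Let $\Lambda$ be such a correspondence, with degrees $d_1,d_2$. We may assume that $d_1\ge d_2$. Its image $\Gamma$ in $\cC\times\cC$ is an irreducible correspondence. We have $\K(\Lambda)=\K(\Gamma)(t_1,t_2)$ with $t_i^m=h_i$. This is a Kummer extension, and its Galois group $G$ is a subgroup of $\mu_m\times\mu_m$, where $\mu_m$ is the group of $m$-th roots of unity. The degrees of $\Gamma$ are $e_i=d_im/|G|$, so $e=e_1\ge e_2$.

Let $j_i$ be the index in $\mu_m$ of the $i$-th projection of $G$. Then $t_i^{m/j_i}\in\K(\Gamma)$, so $h_i$ is a $j_i$-th power there. By \eqref{eq:div}, all multiplicities of $\Omega_i$ are divisible by $j_i$, whence
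\begin{equation}\label{eq:ram}
\deg R_i\ge(1-1/j_i)e_iN.
\end{equation}
We show that $j_1=j_2=1$. As $m$ is odd, $j_i>1$ implies $j_i\ge3$.

Suppose that $j_1\ge3$. By \eqref{eq:ram} and Lemma \ref{lem:adj}, we have $(1-1/j_1)N\le2e_2+\kappa$. Also $e_2\le j_1d_2$, because $|G|\ge m/j_1$. The function $j\mapsto(N-\kappa)/j-N/j^2$ is decreasing for $j\ge3$. Hence
$$2d_2\ge\frac{N-\kappa}{j_1}-\frac N{j_1^2}\ge\frac{N-\kappa}{m}-\frac N{m^2}=\frac{(q-2pq_0+2)N}{m^2}>\frac N{q+4}.$$
The last step uses $(q+4)(q-2pq_0+2)-m^2=(4-p)q-6pq_0+7>0$. This contradicts the hypothesis, so $j_1=1$.

It follows that $e\le d_1\le N/(2q)$, and Lemma \ref{lem:frob} gives $e_2\ge e/6$. If $j_2\ge3$, then \eqref{eq:ram} and Lemma \ref{lem:adj} give
$$eN/9\le\deg R_2\le e(2e_2+\kappa)=o(eN),$$
which is impossible. So $j_2=1$ as well.

By Goursat's lemma there are a factorization $m=kn$ and an integer $\nu$ coprime to $n$ such that
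$$G=\{(\zeta_1,\zeta_2)\in\mu_m\times\mu_m:\zeta_1^k=\zeta_2^{\nu k}\}.$$
In particular $|G|=mk$ and $e=d_1/k$. We distinguish two cases.

Case 1, $n=1$. Then $e\le N/(2qm)=o(\sqrt N)$, and Proposition \ref{prop:small} applies.

Case 2, $n>1$. The function $t_1^kt_2^{-\nu k}$ lies in $\K(\Gamma)$ and its $n$-th power is $h_1h_2^{-\nu}$. Thus $\Gamma$ is $n$-compatible. We have $e\le N/(2q)\le c_2N$, and Lemma \ref{lem:frob} gives
$$k\Delta\le k\beta e^2=\beta d_1e\le(1/2+o(1))eN.$$
Hence Theorem \ref{thm:compatible} applies.

In both cases $\Gamma$ is the graph of an automorphism $\sigma$ of $\cC$. Its inverse image in $\tC\times\tC$ is the union of the graphs of the $m$ lifts of $\sigma$, and $\Lambda$ is one of these.
\end{proof}

\begin{corollary}\label{cor:degree}
Let $q$ be large, and let $f,f':\tC\to\cY$ be separable morphisms of degree at most $N/(2q+8)$ onto a curve $\cY$. Then $f$ is Galois, and $f=f'\circ\sigma$ for some $\sigma\in\Aut(\tC)$.
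\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:corr} to the components of the correspondences $f(P)=f(P')$ and $f(P)=f'(P')$.
\end{proof}

We can now classify the subcovers of large genus.

\begin{theorem}\label{thm:main}
Let $q$ be large and let $\tC$ be $\tS$ or $\tR$. Let $\cY$ be a curve of genus at least $q^2+2q$ that admits a nonconstant morphism from $\tC$. Then the following hold.
\begin{enumerate}
\item Every separable morphism from $\tC$ onto $\cY$ is Galois, and any two of them differ by an automorphism of $\tC$.
\item $\cY\cong\tC/H$ for a subgroup $H$ of $\Aut(\tC)$, which is unique up to conjugation.
\item $\Aut(\cY)\cong N_{\Aut(\tC)}(H)/H$.
\end{enumerate}
In particular, the genus of $\cY$ is one of those computed in \cite{GMQZ,BLM}.
\end{theorem}
\begin{proof}
By the Riemann--Hurwitz formula, a separable morphism $f:\tC\to\cY$ has
$$\deg f\le\frac{(q-2)N}{2(q^2+2q-1)}\le\frac N{2q+8}.$$
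The first part follows from Corollary \ref{cor:degree}. Since $\tC$ is defined over $\F_p$, any nonconstant morphism $\tC\to\cY$ is a power of the $p$-Frobenius of $\tC$ followed by a separable morphism. So a separable $f$ exists, and $\cY\cong\tC/H$, where $H$ is its Galois group. The Galois groups of $f$ and $f\circ\sigma$ are conjugate, which proves the second part.

If $\alpha\in\Aut(\cY)$, then $\alpha\circ f=f\circ\sigma$ for some $\sigma\in\Aut(\tC)$. Comparing Galois groups shows that $\sigma$ normalizes $H$. Thus the natural map from the normalizer of $H$ to $\Aut(\cY)$ is surjective, and its kernel is $H$.
\end{proof}

\begin{remark}
Corollary \ref{cor:degree} also separates quotients that the genus does not distinguish. For instance, let $\sigma\in\Ree(q)$ have order $m$. The normalizer of $\langle\sigma\rangle$ acts on it through the powers of $\sigma\mapsto\sigma^q$; see \cite[Section 3.1]{BLM}. Hence, for $q$ large, $\tR/\langle\sigma\tau^j\rangle$ and $\tR/\langle\sigma\tau^{j'}\rangle$ are isomorphic if and only if $j'\equiv q^ij\pmod m$ for some $i$.
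\end{remark}

\subsection{Subcovers stable under $C_m$}

Since $\tau$ is central in $\Aut(\tC)$, the function field of every Galois subcover is stable under $\tau$. When $\tau$ acts with large order, the converse holds far beyond the degree bound of Corollary \ref{cor:degree}.

\begin{theorem}\label{thm:stable}
There is an absolute constant $c>0$ with the following property. Let $L\supset\K$ be a subfield of $\K(\tC)$ such that $\K(\tC)/L$ is separable of degree $d\le cN$. Suppose that $\tau(L)=L$, and that $C_m$ acts faithfully on $L$ or, more generally, that $\tau$ has order at least $\min\{m,2pq_0\}$ on $L$. Then $\K(\tC)/L$ is Galois.

The degree condition holds whenever $L$ has genus at least $1+q/(2c)$. For every $q$, the statement is false with $N-1$ in place of $cN$.
\end{theorem}
\begin{proof}
Take $c\le\min\{c_2,1/8\}$. By decreasing $c$ we may assume that $q$ is large, since the statement is trivial when $cN<2$. Let $n\ge2pq_0$ be the order of $\tau$ on $L$, and put $k=m/n$. The fixed field of $\tau$ in $L$ is $L_0=L\cap\K(\cC)$. The extension $\K(\cC)/L_0$ is separable of degree $d/k$. Let $f_0$ be the corresponding morphism from $\cC$.

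By Kummer theory there is $w\in L^*$ with $\tau(w)/w=\tau(t^k)/t^k$. Then $\phi=t^k/w$ lies in $\K(\cC)$, and $h=w^n\phi^n$ with $w^n\in L_0$. On a component $\Gamma$ of the correspondence $f_0(P)=f_0(P')$ we therefore have $h_1/h_2=(\pi_1^*\phi/\pi_2^*\phi)^n$. So $\Gamma$ is $n$-compatible, and $e\le d/k$. By Lemma \ref{lem:adj} and \eqref{eq:div},
$$k\Delta\le e(2d+k\kappa)\le eN(2c+pq_0/n)\le\tfrac34eN.$$
Theorem \ref{thm:compatible} shows that every component is a graph, so $f_0$ is Galois. Hence $L$ contains the fixed field of $\Aut(\cC)$ in $\K(\cC)$. This is also the fixed field of $\Aut(\tC)$ in $\K(\tC)$, so $\K(\tC)/L$ is Galois. The assertion on the genus follows from the Riemann--Hurwitz formula.

For the last assertion, take $b\in\K\setminus\F_q$ and $L=\K(t/(x-b))$. The group $C_m$ acts faithfully on $L$. The zeros of $t/(x-b)$ are the $N-1$ affine points above $\Omega$, and they are simple. Thus $\K(\tC)/L$ is separable of degree $N-1$. The poles include the point above $P_\infty$ and the points with $x=b$. These lie in different orbits of $\Aut(\tC)$, so the extension is not Galois.
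\end{proof}

\subsection{Non-Galois subcovers}

We finish by showing that the bound in Theorem \ref{thm:main} must grow with $q$. In each family we find a quotient with an automorphism that does not lift. For $\tS$ the quotient is one of the curves studied by van der Geer and van der Vlugt \cite{GV}.

\begin{proposition}\label{prop:exSz}
There is a separable non-Galois morphism of degree $mq$ from $\tS$ onto a curve of genus $q_0/2$.
\end{proposition}
\begin{proof}
The function $\xi=\sum_{i=0}^{2s}y^{2^i}+\sum_{i=0}^{s-1}x^{(2q_0+1)2^i}$ satisfies
$$\xi^2+\xi=x^{2q_0+1}+x^{q_0+1}.$$
Thus $M=\K(x,\xi)$ has genus $q_0$ and index $mq/2$ in $\K(\tS)$. Replacing $x$ by $x+b$ changes the right-hand side by $bx^{2q_0}+bx^{q_0}+(b^{2q_0}+b^{q_0})x$ plus a constant. This has the form $B^2+B$ with $B\in\K[x]$ exactly when $b^q+b\in\F_2$. Let $E\supset\F_q$ be the group of these $b$. The maps $(x,\xi)\mapsto(x+b,\xi+B)$ form a central extension of $E$ by $\F_2$. Squaring induces a quadratic form on $E$, whose polar form is given by commutators.

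If this quadratic form were constant on the coset $E\setminus\F_q$, it would be additive on $\F_q$, and the lifts of the translations by $\F_q$ would commute. However, for $a,a'\in\F_q$, the commutator of $(x,y)\mapsto(x+a,y+a^{q_0}x)$ and $(x,y)\mapsto(x+a',y+a'^{q_0}x)$ adds
$$\Tr(a^{q_0}a'+aa'^{q_0})=\Tr\big(a'(a+a^2)^{q_0}\big)$$
to $\xi$, where $\Tr$ is the trace from $\F_q$ to $\F_2$. This is not always zero. So $M$ has an involution $\gamma$ with $\gamma(x)=x+b$ and $b\notin\F_q$.

The only fixed place of $\gamma$ is the pole of $x$. There $w=\xi/x^{q_0}$ has a simple pole, and $\gamma(w)-w$ is a unit because $\deg B=q_0$. The different exponent is therefore $2$, and the fixed field of $\gamma$ has genus $q_0/2$. If $\K(\tS)$ were Galois over this field, $\gamma$ would extend to an automorphism of $\tS$. This is impossible, because such an automorphism permutes the points above $\Omega$, where $x$ takes values in $\F_q\cup\{\infty\}$.
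\end{proof}

For $\tR$ we use a quotient with the same symmetry of order three as the Klein quartic. Curves of this type also occur as quotients of the Hermitian curve \cite{CKT}.

\begin{proposition}\label{prop:exRee}
There is a separable non-Galois morphism of degree $3q^2(q-1)$ from $\tR$ onto a curve of genus $(m-1)/6$.
\end{proposition}
\begin{proof}
The functions $\xi=x^{q-1}$ and $w=t^{q-1}$ satisfy $w^m=\xi(\xi-1)^{q-1}$. The field $M=\K(\xi,w)$ has index $q^2(q-1)$ in $\K(\tR)$. It is cyclic over $\K(\xi)$ with group $C_m$, totally ramified at three places and unramified elsewhere. Hence it has genus $(m-1)/2$. Since $q^2-q+1=m(q+3q_0+1)$, the formulas
$$\gamma(\xi)=\frac1{1-\xi},\qquad\gamma(w)=\frac{w^{q-1}}{(1-\xi)^{q+3q_0+1}}$$
define an automorphism of $M$, and $\gamma^{-1}\tau\gamma=\tau^{q-1}$ on $M$. As $\gcd(q-2,m)=1$, no nontrivial element of $C_m$ commutes with $\gamma$. Since $\gamma^3$ fixes $\xi$, it lies in $C_m$, and so $\gamma^3=\id$.

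Consider the Tate module of the Jacobian of $M$, with scalars extended to an algebraically closed field. It has dimension $m-1$. The trivial character of $C_m$ does not occur in it, and $\gamma$ permutes the other eigenspaces in orbits of length three. Hence the fixed field of $\gamma$ has genus $(m-1)/6$. Since $\gamma$ does not commute with $\tau$, it does not extend to $\tR$. So $\K(\tR)$ is not Galois over this field.
\end{proof}

\begin{remark}
For $q$ large, the least degree of a separable non-Galois morphism from $\tC$ onto a curve lies between $N/(2q+8)$ and $N-1$. We expect it to have the order of magnitude of $N$. The Galois property would then hold for all genera above a constant multiple of $q$, which for $\tR$ would be optimal by Proposition \ref{prop:exRee}. We have proved this only for the subcovers in Theorem \ref{thm:stable}.
\end{remark}

\end{document}
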